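\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\sO}{\mathcal O}
\newcommand{\et}{\mathrm{\acute et}}
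\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\title{Maximal covers of $F$-pure singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13C20, 14B05, 14L15}
\keywords{$F$-purity, splinters, finite torsors, divisor class groups}

\begin{document}

\begin{abstract}
Let $R$ be a normal $F$-pure germ over an algebraically closed field that is strongly $F$-regular, or just a splinter, away from its closed point. We prove that $R$ has a finite cover on which all finite torsors over big opens extend if and only if its local \'etale fundamental group is finite. The cover is obtained from the universal quasi-\'etale cover by at most three diagonalizable quasitorsors, and we compute its degree. When $R$ is strongly $F$-regular, this degree is the smallest possible and two inseparable steps suffice. In every dimension $\geq3$ and every positive characteristic one step does not, which answers a question of Carvajal-Rojas. The main tool is a Bertini theorem for class groups of purely inseparable covers.
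\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Carvajal-Rojas, Schwede, and Tucker bounded the order of the local \'etale fundamental group of a strongly $F$-regular germ $R$ by $1/s(R)$, where $s(R)$ is the $F$-signature \cite{CRST}. Carvajal-Rojas then took up torsors under non-reduced group schemes. He constructed a chain of linearly reductive quasitorsors $R\subset\dots\subset R^\star$, of total degree at most $1/s(R)$, such that finite torsors over big opens of $\Spec R^\star$ extend whenever the neutral component of the group is solvable \cite[Theorem 4.25]{CR}. Vial has recently removed the solvability assumption \cite[Theorem C]{Via}.

Both proofs keep taking covers as long as some torsor fails to extend. The process stops because each step at least doubles the $F$-signature. This argument gives nothing when $s(R)=0$. When $s(R)>0$, it bounds the degree and the length of the chain only in terms of $s(R)$. We study the following.

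\begin{question}\label{q:main}
Which germs have a finite cover on which all finite torsors over big opens extend? How small can its degree be, and how many quasitorsors are needed to reach it?
\end{question}

Whether one quasitorsor is enough for strongly $F$-regular germs was asked in \cite[Remark 4.26]{CR}. It is enough in dimension two, by work of Liedtke, Martin, and Matsumoto \cite{LMM}.

\begin{terminology}
Fix an algebraically closed field $k$ of characteristic $p>0$. A \emph{germ} $(R,\m,k,K)$ is an $F$-finite noetherian henselian local $k$-algebra with residue field $k$ that is a normal domain of dimension $d\geq 2$; its fraction field is $K$ and $X=\Spec R$. An open set is \emph{big} if its complement has codimension $\geq2$. A \emph{cover} is a finite extension of germs. It is a \emph{$G$-quasitorsor} if it is a $G$-torsor over a big open. A cover $R\subset T$ is \emph{maximal} if every torsor under a finite $k$-group scheme over a big open of $\Spec T$ extends to $\Spec T$.

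We put $\pi(R)=\pi_1^{\et}(X_\reg)$. If this group is finite, $R^{\et}$ is the normalization of $R$ in the universal cover of $X_\reg$, and
\[
N(R)=|\pi(R)|\cdot\big|(\Cl R^{\et})_\tor\big| .
\]
\end{terminology}

\begin{setup}\label{setup}
Let $R$ be an $F$-pure germ such that $R_\p$ is a splinter for every prime $\p\neq\m$.
\end{setup}

This includes all strongly $F$-regular germs, all germs that are splinters, and all normal $F$-pure isolated singularities. Our main result is the following.

\begin{mainthm}[proved in \S\ref{ss:main}]
In Setup \ref{setup}, $R$ has a maximal cover if and only if $\pi(R)$ is finite. In that case $N(R)$ is finite, and there is a chain of $F$-pure germs
\[
R\subset R^{\et}=R_0\subset R_1\subset\dots\subset R_t=R^\star
\]
such that $R^\star$ is a maximal cover and:
\begin{enumerate}
\item each $R_{i-1}\subset R_i$ is a quasitorsor under an infinitesimal diagonalizable group;
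\item $[K^\star:K]=N(R)$ and $\Cl R^\star=\Cl R^{\et}/(\Cl R^{\et})_\tor$;
\item $t\leq3$, and $t\leq2$ if $R$ is a splinter or $d\neq3$;
\item if $R$ is a splinter, then so is $R^\star$, torsors over its big opens extend for all finite flat $R^\star$-group schemes, and no maximal cover of $R$ has degree less than $N(R)$;
\item if $R$ is strongly $F$-regular, then so is $R^\star$, and $s(R^\star)=N(R)\,s(R)$.
\end{enumerate}
\end{mainthm}

For strongly $F$-regular $R$, the order of $\pi(R)$ is prime to $p$ \cite{CRST} and (5) gives $N(R)\leq1/s(R)$. So the theorem recovers the covers of \cite{CR,Via}, now with the least possible degree and with at most three steps in all. It also applies to every $F$-pure KLT threefold singularity in characteristic $p>5$ (Corollary \ref{cor:klt}).

We now describe the proof. Given a finite $p$-subgroup $\Gamma\subset\Cl R$, a \emph{$\Gamma$-cover} is an algebra $\bigoplus_{\gamma\in\Gamma}R(D_\gamma)$ generalizing the index-one cover of a divisor; see \S\ref{ss:covers}. Its multiplication depends on a choice of units of $R$. The classes in $\Gamma$ die in the cover, but a bad choice of units can create new torsion classes. In Section \ref{s:class} we show that a general choice creates no classes at all, provided $\Gamma$ has few generators. Call a germ \emph{admissible} if it is $F$-pure, satisfies $\mathbf S_3$, and is strongly $F$-regular at all primes of height $\leq2$.

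\begin{thmA}[Theorem \ref{thm:bertini}]
Let $R$ be an admissible germ and $\Gamma\subset\Cl R$ a finite $p$-subgroup. Suppose that $\Gamma$ is generated by $d-2$ elements, or that $d=2$. Then there is an admissible $\Gamma$-cover $S$ with $\Cl S=(\Cl R)/\Gamma$.
\end{thmA}

Theorem A replaces the $F$-signature as the reason why the chain stops. It is in the tradition of Samuel's purely inseparable descent \cite{Sam} and of the study of generic Zariski surfaces \cite{BL}. To start the chain we need the torsion of the class group to be finite. For strongly $F$-regular rings this is due to Polstra and Martin \cite{Pol,Mar}. In Section \ref{s:max} we prove the following.

\begin{thmB}[Theorem \ref{thm:finite}]
If $R$ is an $F$-pure germ with $\pi(R)=1$, then $(\Cl R)_\tor$ is a finite $p$-group generated by $d$ elements.
\end{thmB}

The last ingredient is that finite torsors extend over an $F$-pure germ once $\pi(R)$ and $(\Cl R)_\tor$ are trivial. This rests on the tameness argument of Vial \cite{Via}, and we reprove it in \S\ref{ss:tame} in the form we need. Finally, Section \ref{s:example} shows that the bounds $d-2$ and $t\leq2$ are sharp, and answers the question in \cite[Remark 4.26]{CR} negatively.

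\begin{thmC}[Theorem \ref{thm:example}]
For every $p$ and every $d\geq3$ there is a strongly $F$-regular germ $R$ of dimension $d$, with $\pi(R)=1$, $\Cl R=(\Z/p)^{d-1}$ and $s(R)=p^{-d}$, such that no $F$-pure maximal cover of $R$ is a quasitorsor under a finite $k$-group scheme.
\end{thmC}

\section{Conventions and preliminaries}

\begin{convention}
We write $q$ for a power of $p$. A \emph{divisorial} module is a finite reflexive module of rank one. We use the following facts about a germ $R$ without comment. It is excellent, and $[\kappa(\p):\kappa(\p)^p]=p^{d-\operatorname{ht}\p}$ for every prime $\p$. Finite $R$-modules satisfy the Krull--Schmidt theorem. The fundamental group of any big open is a quotient of $\pi(R)$. If $\pi(R)=1$, then $(\Cl R)_\tor$ is a $p$-group, by Kummer theory. A maximal cover $T$ has $\pi(T)=1$ and $(\Cl T)_\tor=0$, as one sees by testing constant groups and the groups $\mu_n$.
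\end{convention}

\subsection{Splinters and $F$-singularities}\label{ss:splinters}
A noetherian ring $A$ is a \emph{splinter} if every finite map $A\to C$ that is surjective on spectra splits $A$-linearly. The property localizes, and strongly $F$-regular rings have it. An $F$-finite local splinter is normal, $F$-pure, Cohen--Macaulay \cite{HH}, and $F$-rational \cite{Smi94}. It is strongly $F$-regular if it is $\Q$-Gorenstein \cite{Sin,AM}. A two-dimensional $F$-finite $F$-rational local ring has finite class group \cite{Smi97,Lip69}. Hence $F$-finite local splinters of dimension $\leq2$ are strongly $F$-regular.

\begin{lemma}\label{lem:ascent}
Let $(A,\mathfrak a)\subset(B,\mathfrak b)$ be a finite extension of $F$-finite local rings, with $A$ a domain. Suppose that $\Hom_A(B,A)$ is freely generated over $B$ by a surjective map $\Phi$ with $\Phi(\mathfrak b)\subset\mathfrak a$. If $A$ is $F$-pure, strongly $F$-regular, or a splinter, then so is $B$. Moreover, $[B/\mathfrak b:A/\mathfrak a]\,s(B)=\rk_A(B)\,s(A)$.
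\end{lemma}

\begin{proof}
Except for splinters, this is \cite[Theorem 4.8, Scholium 4.9]{CR}. For splinters (cf.\ \cite{KV}), let $B\to C$ be finite and surjective on spectra. By duality, a splitting $C\to A$ has the form $\Phi\circ\psi$ with $\psi\in\Hom_B(C,B)$. Since $\Phi(\psi(1))=1$, the element $\psi(1)$ is a unit.
\end{proof}

The next lemma is standard; cf.\ \cite{Mar,PS}.

\begin{lemma}\label{lem:summand}
Let $R\subset T$ be a cover that splits $R$-linearly. Every divisorial $R$-module whose class dies in $\Cl T$ is a direct summand of $T$. Hence $\ker(\Cl R\to\Cl T)$ has at most $\rk_RT$ elements. In particular, if $R$ is $F$-pure, then every divisorial module whose class is killed by $q$ is a summand of $R^{1/q}$, and $|(\Cl R)[p]|\leq p^d$.
\end{lemma}

\begin{proof}
Such a module $M$ is a summand of $(M\otimes_RT)^{\vee\vee}\cong T$. The bounds follow from Krull--Schmidt.
\end{proof}

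\subsection{Diagonalizable covers}\label{ss:covers}
Let $R$ be a germ and $\Gamma\subset\Cl R$ a finite $p$-subgroup. A \emph{$\Gamma$-cover} is a $\Gamma$-graded $R$-algebra $S=\bigoplus_\gamma S_\gamma$ such that $S_0=R$, each $S_\gamma$ is divisorial of class $\gamma$, and the products $S_\gamma\otimes S_\delta\to S_{\gamma+\delta}$ are isomorphisms over $X_\reg$. Over $X_\reg$ it is a torsor under $D(\Gamma)=\Spec k[\Gamma]$.

To construct one, write $\Gamma=\bigoplus_{i=1}^r(\Z/n_i)\gamma_i$ with $n_i>1$. Choose divisors $D_i$ of class $\gamma_i$ and $f_i\in K^\times$ with $n_iD_i=\dv f_i$. For any units $u_1,\dots,u_r\in R^\times$, the algebra
\begin{equation}\label{eq:cover}
S(u)=\Big(\bigoplus_{a\in\Z^r}R\big(\textstyle\sum a_iD_i\big)\theta^a\Big)\Big/\big(f_i^{-1}\theta_i^{n_i}-u_i\big)_{i=1,\dots,r}
\end{equation}
is a $\Gamma$-cover.

Every $\Gamma$-cover satisfies $S^q\subset R$ for $q=|\Gamma|$, so $\Spec S\to X$ is a universal homeomorphism. For $\gamma\neq0$ we have $S_\gamma S_{-\gamma}\subset\m$, because $S_\gamma$ is not free. Thus the maximal ideal of $S$ is $\n=\m\oplus\bigoplus_{\gamma\neq0}S_\gamma$. The projection $\Tr\colon S\to S_0=R$ freely generates $\Hom_R(S,R)$, and $\Tr(\n)=\m$.

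\begin{lemma}\label{lem:covers}
Let $S$ be a $\Gamma$-cover of an $F$-pure germ $R$. Then $S$ is an $F$-pure germ, $\pi(S)=\pi(R)$, $s(S)=|\Gamma|\,s(R)$, and $\ker(\Cl R\to\Cl S)=\Gamma$. If $R$ satisfies $\mathbf S_3$, is a splinter, or is strongly $F$-regular, then the same holds for $S$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ascent}, $S$ is $F$-pure. It is then reduced with irreducible spectrum, so it is a domain. If $x\in\operatorname{Frac}S$ is integral over $S$, then $x^q\in R$, and a splitting $\varphi$ of the $q$-th power map of $S$ gives $x=\varphi(x^q)\in S$. So $S$ is a germ. The equality $\pi(S)=\pi(R)$ follows from purity of the branch locus and topological invariance. Since $(S_\gamma\otimes_R S)^{\vee\vee}\cong S$, the group $\Gamma$ dies in $\Cl S$, and Lemma \ref{lem:summand} shows that it is the whole kernel. The same lemma makes each $S_\gamma$ a summand of $R^{1/q}$, which proves the claim on $\mathbf S_3$. The rest is Lemma \ref{lem:ascent}.
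\end{proof}

\subsection{A criterion for torsors to extend}\label{ss:tame}
This subsection follows Vial's approach \cite{Via}, which builds on \cite{CEPT,CR}. For projective $F$-split varieties there is an analogous result of Li and Liu \cite[Proposition 3.2]{LL}.

Let $G$ be a finite flat group scheme with connected closed fiber over a germ $R$. Let $V\to U$ be a $G$-torsor over a big open, and put $S=H^0(V,\sO_V)$. This is a finite reflexive $R$-algebra with a $G$-action. For a representation $W$ of $G$ on a finite free $R$-module, $M_W=(W\otimes_RS)^G$ is the module of sections of the associated vector bundle on $U$. Hence $M_W$ is reflexive of rank $\rk W$, we have $M_{\Hom(W,W')}=\Hom_R(M_W,M_{W'})$, and $M_{\sO(G)}\cong S$ as algebras.

\begin{proposition}\label{prop:tame}
Suppose that $R\to S$ splits. Then $W\mapsto M_W$ takes short exact sequences to split exact sequences, and each $M_W$ is a direct sum of divisorial modules with torsion classes.
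\end{proposition}

\begin{proof}
A splitting is an element of $M_{\sO(G)}^\vee=M_{\sO(G)^\vee}$. It therefore corresponds to an equivariant linear map $\sO(G)\to S$ with $1\mapsto1$, a total integral in the sense of Doi \cite{Doi}. For an equivariant $S$-module $N$, the resulting natural map
\[
N\cong(\sO(G)\otimes_RN)^G\to(S\otimes_RN)^G\to N^G
\]
is the identity on $N^G$. So $N\mapsto N^G$ is exact. If $W\to W'$ is surjective, applying this to $\Hom(W',W)\otimes S\to\End(W')\otimes S$ yields a section of $M_W\to M_{W'}$. This proves the first claim.

Let $H\subset G_k$ be the stabilizer of a closed point of $\Spec S$. Its orbit is a closed subscheme, which gives an equivariant surjection of algebras $S\to\Ind_H^{G_k}k$. For an $H$-module $N$, this makes $\Ind_H^{G_k}N$ an equivariant $S$-module with invariants $N^H$. Induction is exact because $G_k/H$ is affine. So $H$ is linearly reductive. Being connected, it is diagonalizable by Nagata's theorem.

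By exactness, the ring map $\End_R(M_W)\to\End_H(W\otimes k)$ is surjective. The target contains $\rk W$ nonzero orthogonal idempotents, and they lift because $R$ is henselian. So $M_W$ is a sum of divisorial modules. They all become free, after taking reflexive hulls, over the normalization of an irreducible component of $\Spec S$. Taking norms shows that their classes are torsion.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $R$ be an $F$-pure germ with $\pi(R)=1$ and $(\Cl R)_\tor=0$. Then every torsor over a big open under a finite $k$-group scheme extends to $X$. If $R$ is a splinter, the same holds for finite flat $R$-group schemes.
\end{corollary}

\begin{proof}
Since $\pi(R)=1$, the torsor is induced from the neutral component, so we may assume that $G$ has connected closed fiber. The map $R\to S$ splits. For a splinter this is the definition. If $G$ is defined over $k$, then $S^q\subset R$ for some $q$, and the split map $R\to R^{1/q}$ factors through $S$. By Proposition \ref{prop:tame}, $S$ is free. The canonical map $S\otimes_RS\to S\otimes_R\sO(G)$ between free modules is an isomorphism over a big open, hence everywhere.
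\end{proof}

\section{Class groups of diagonalizable covers}\label{s:class}

We first show that surjectivity of $\Cl R\to\Cl S$ follows from a condition at the primes of height two. We then choose the units in \eqref{eq:cover} so that the condition holds.

\subsection{Traces over surface singularities}
An endomorphism $f$ of a finite reflexive module over a normal domain $A$ has a characteristic polynomial with coefficients in $A$. In particular it has a trace $\tr f\in A$.

\begin{lemma}\label{lem:trace}
Let $(A,\mathfrak a)$ be an $F$-finite strongly $F$-regular local ring of dimension two. Every nonzero finite reflexive $A$-module $M$ has an endomorphism of trace $1$.
\end{lemma}

\begin{proof}
Surjectivity of $\tr$ can be checked after completion, so let $A$ be finite over a regular local subring $(A_0,\mathfrak a_0)$. Embed $\omega=\Hom_{A_0}(A,A_0)$ in $A$ as an ideal. By Artin--Rees, $\mathfrak a^b\cap\omega\subset\mathfrak a_0\omega$ for some $b$.

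Every nonzero finite reflexive $A$-module $N$ has an endomorphism with trace outside $\mathfrak a^b$. Indeed, $N$ is free over $A_0$, so there are $n\in N$ and an $A_0$-linear $\lambda\colon N\to A_0$ with $\lambda(n)=1$. The corresponding $A$-linear map $\phi\colon N\to\omega$ has $\phi(n)(1)=1$, so $\phi(n)\notin\mathfrak a_0\omega$. The endomorphism $x\mapsto\phi(x)n$ has trace $\phi(n)\notin\mathfrak a^b$.

Let $I_q$ be the ideal of those $c\in A$ such that $\varphi(c^{1/q})\in\mathfrak a$ for all $\varphi\in\Hom_A(A^{1/q},A)$. These ideals decrease, and their intersection is zero by strong $F$-regularity. By Chevalley's lemma, $I_q\subset\mathfrak a^b$ for some $q$. Apply the previous paragraph to the ring $A^{1/q}\cong A$ and the module $N=(M\otimes_AA^{1/q})^{\vee\vee}$. We get $f\in\End_{A^{1/q}}(N)$ and $\varphi\colon A^{1/q}\to A$ with $\varphi(\tr f)=1$. The composite
\[
M\longrightarrow N\xrightarrow{\ f\ }N\xrightarrow{1\otimes\varphi}M
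\]
has trace $\varphi(\tr f)=1$, as one sees in a basis of $M$ over the fraction field.
\end{proof}

\subsection{Descent of divisor classes}
For a $\Gamma$-cover $S$ and a prime $\p\subset R$, the ring $S_\p$ is local. We say that $S$ is \emph{good at $\p$} if either $S_\p$ is regular, or $\Tr$ maps the maximal ideal of $S_\p$ into $\p R_\p$.

\begin{proposition}\label{prop:descent}
Let $S$ be a $\Gamma$-cover of an admissible germ $R$. If $S$ is good at every prime of height two, then $S$ is admissible and $\Cl S=(\Cl R)/\Gamma$.
\end{proposition}

\begin{proof}
Admissibility follows from Lemmas \ref{lem:ascent} and \ref{lem:covers}. It remains to show that the class of any divisorial $S$-module $L$ comes from $\Cl R$.

\emph{Step 1: the module of endomorphisms.} Let $C$ be the reflexive hull of the $R$-module $S\otimes_RS$. The rule $s\otimes s'\mapsto ss'[\gamma]$ for $s'\in S_\gamma$ identifies $C$ with the group algebra $S[\Gamma]$. Multiplication extends to the augmentation $\varepsilon\colon C\to S$. Its kernel $I$ is nilpotent, and each $I^j/I^{j+1}$ is a free $S$-module.

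The reflexive module $E=\End_R(L)$ is a $C$-module, where $(s\otimes s')f=s\circ f\circ s'$. Since $\Tr$ freely generates $\Hom_R(S,R)$, there is a unique map $\tau\colon E\to S$ such that
\[
\Tr\big(s\,\tau(f)\big)=\tr(s\circ f)\qquad\text{for all }s\in S .
\]
Here $\tr$ is the trace over $R$. As $\tr(f\circ s)=\tr(s\circ f)$, we have $\tau(cf)=\varepsilon(c)\tau(f)$ for $c\in C$. We claim:
\begin{equation}\label{eq:generator}
\text{if $f\in E_\p$ and $\tau(f)$ is a unit of $S_\p$, then $f$ freely generates $E_\p$ over $C_\p$.}
\end{equation}
By reflexivity we may assume that $\p$ has height $\leq1$. Then $L_\p\cong S_\p$, and $E_\p=S_\p\otimes_{R_\p}\Hom_{R_\p}(S_\p,R_\p)$ is freely generated over $C_\p$ by $f_0=1\otimes\Tr$. We have $\tr(s\circ f_0)=\Tr(s)$, so $\tau(f_0)=1$. If $f=cf_0$, then $\varepsilon(c)=\tau(f)$ is a unit, and so is $c$ because $I$ is nilpotent. This proves \eqref{eq:generator}.

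\emph{Step 2: $\tau$ is surjective.} Let $V\subset X$ be the open set over which $\tau$ is surjective. If $S_\p$ is regular, then $L_\p\cong S_\p$ and the element $f_0$ shows that $\p\in V$. Let $\p$ be any other prime of height two. Lemma \ref{lem:trace} gives $f\in E_\p$ with $\Tr(\tau(f))=\tr f=1$. Since $S$ is good at $\p$, the element $\tau(f)$ is a unit. So $X\smallsetminus V$ has codimension $\geq3$, and $H^1(V,\widetilde S)=0$ by $\mathbf S_3$.

By \eqref{eq:generator}, over $V$ the $C$-module $E$ is invertible and $\tau$ induces $E/IE\cong S$. Thus, over $V$, the sheaf $\ker\tau=IE$ has a finite filtration whose quotients $(I^j/I^{j+1})\otimes_SE/IE$ are direct sums of copies of $\widetilde S$. It follows that $H^1(V,\ker\tau)=0$. Therefore $E=H^0(V,\widetilde E)$ surjects onto $S=H^0(V,\widetilde S)$.

\emph{Step 3: conclusion.} Choose $f\in E$ with $\tau(f)=1$. By \eqref{eq:generator} we have $E\cong C$, so $E$ is a free $S$-module under composition on the left. Also $\tr f=\Tr(1)=1$. Write the characteristic polynomial of $f$ modulo $\m$ as $\prod_{a\in k}(x-a)^{m_a}$. Then $\sum m_aa=1$, so some multiplicity $m=m_a$ is prime to $p$. By Hensel's lemma and Cayley--Hamilton, the $R$-module $L$ has a direct summand $M$ of rank $m$.

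The $S$-module $\Hom_R(M,L)$ is a summand of $E$, so it is free. On a big open it agrees with $M^\vee\otimes_RL$. Taking determinants, we find that $m[L]$ is the pullback of $[\det M]\in\Cl R$. On the other hand, for $q=|\Gamma|$ the $q$-th power map of $S$ factors through $R$, so $q[L]$ also comes from $\Cl R$. Since $m$ and $q$ are coprime, so does $[L]$.
\end{proof}

\subsection{A general choice of units}
The following argument is modeled on local Bertini theorems such as Flenner's \cite{Fle}. Differentials are taken over $k$. We need two elementary facts.

\begin{lemma}\label{lem:elementary}
\leavevmode
\begin{enumerate}
\item Let $A$ be a regular local $k$-algebra with residue field $\kappa$. Let $v_1,\dots,v_r\in A$ have linearly independent differentials in $\Omega_A\otimes\kappa$, and let $p\mid n_i$. Then $A[y_1,\dots,y_r]/(y_i^{n_i}-v_i)_i$ is regular.
\item Let $Z$ be a regular noetherian $k$-scheme and $B\subset Z\times\A^M$ a closed set of codimension $\geq c$. The set of $\lambda\in k^M$ such that $B\cap(Z\times\{\lambda\})$ has codimension $\geq c$ in $Z$ is Zariski dense.
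\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathfrak M\subset A[y]$ be a maximal ideal containing the equations. Their differentials $-dv_i$ are independent at $\mathfrak M$, so the equations are independent in $\mathfrak M/\mathfrak M^2$.

(2) For all but finitely many $\lambda_M\in k$, the hypersurface on which the last coordinate equals $\lambda_M$ contains no component of $B$. It then meets $B$ in a set of codimension $\geq c$ in that hypersurface. Now use induction on $M$.
\end{proof}

\begin{theorem}\label{thm:bertini}
Let $R$ be an admissible germ and $\Gamma\subset\Cl R$ a finite $p$-subgroup minimally generated by $r$ elements. If $r\leq d-2$ or $d=2$, there is an admissible $\Gamma$-cover $S$ with $\Cl S=(\Cl R)/\Gamma$. If $r\leq d-2$, we may also require $S$ to be regular over all points of $X_\reg$ of codimension $\leq d-r$.
\end{theorem}

\begin{proof}
If $d=2$, every $\Gamma$-cover is good at $\m$, and Proposition \ref{prop:descent} applies. Let $1\leq r\leq d-2$. We look for units $u_i$ such that $S=S(u)$, as in \eqref{eq:cover}, is good at all primes of height two.

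Choose $x_0=1$ and $x_1,\dots,x_e\in\m$ generating $R$ as an $R^p$-module, and put $u_i=\sum_j\lambda_{ij}x_j$ with $\lambda\in\A^M$, $M=r(e+1)$. For $\lambda\in k^M$ these are units as soon as all $\lambda_{i0}\neq0$. Let $Z$ be either $X_\reg$ or $\Spec\kappa(\p)$ for a prime $\p$. The pairs $(x_j,dx_j)$ generate the vector bundle $\sO_Z\oplus\Omega_Z$. Hence
\[
\Theta_Z\colon\lambda\longmapsto(\dlog u_1,\dots,\dlog u_r)
\]
is a smooth surjection from the open subset of $Z\times\A^M$ where all $u_i$ are invertible onto the total space of $\Omega_Z^{\oplus r}$. Indeed, it is a surjection of vector bundles followed by $(a,\alpha)\mapsto\alpha/a$ in each factor.

\emph{Regular points.} Let $\p\in X_\reg$ and let $g_i$ generate $R(D_i)_\p$. Then $S_\p=R_\p[y_1,\dots,y_r]/(y_i^{n_i}-v_i)_i$, where $v_i=g_i^{n_i}f_iu_i$ is a unit. Thus the forms $\dlog f_i$ are regular on $X_\reg$. By Lemma \ref{lem:elementary}(1), $S_\p$ is regular if the $r$ forms $\dlog v_i=\dlog f_i+\dlog u_i$ are independent at $\p$. The bundle $\Omega_{X_\reg}$ has rank $d$, so linearly dependent $r$-tuples form a closed set of codimension $d-r+1$. Translate this set by $(-\dlog f_i)_i$, pull it back along $\Theta_{X_\reg}$, and take the closure. Lemma \ref{lem:elementary}(2) now gives a dense set of $\lambda\in k^M$ for which $S$ is regular over all points of $X_\reg$ of codimension $\leq d-r$. Note that $d-r\geq2$.

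\emph{Singular points.} There are finitely many singular primes of height two. It is enough to show that, for each such $\p$, the cover is good at $\p$ for all $\lambda$ in a nonempty open subset of $k^M$. Put $\kappa=\kappa(\p)$, and let $\Gamma_\p\subset\Gamma$ be the subgroup of classes that are trivial at $\p$. Write $\Gamma_\p=\bigoplus_{j=1}^\rho(\Z/m_j)\delta_j$ with $m_j>1$, so that $\rho\leq r$. The submodule
\[
J=\p S_\p+\sum_{\gamma\notin\Gamma_\p}(S_\gamma)_\p
\]
is an ideal. Indeed, if $\gamma\notin\Gamma_\p$ and $\gamma+\delta\in\Gamma_\p$, then $S_\gamma S_\delta$ cannot generate the free module $(S_{\gamma+\delta})_\p$. Clearly $\Tr(J)\subset\p R_\p$, so it suffices to make $J$ maximal.

Lift $\delta_j$ to $a_j\in\Z^r$ and write $m_ja_j=(n_ib_{ij})_i$. Choosing a generator $y_j$ of degree $a_j$ in \eqref{eq:cover}, we get
\[
S_\p/J=\kappa[y_1,\dots,y_\rho]\Big/\Big(y_j^{m_j}-c_j\prod_iu_i^{b_{ij}}\Big)_j ,
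\]
where the $c_j\in\kappa^\times$ do not depend on $u$. The elements $(m_j/p)\delta_j=\sum_ib_{ij}(n_i/p)\gamma_i$ of $\Gamma[p]$ are independent, so the matrix $(b_{ij})$ has rank $\rho$ modulo $p$. Also $\rho\leq d-2=\dim_\kappa\Omega_\kappa$. Since $\Theta_{\Spec\kappa}$ is surjective, the $\rho$ forms $\dlog c_j+\sum_ib_{ij}\dlog u_i$ are independent on a nonempty open subset of $\A^M_\kappa$. This subset contains a nonempty open subset of $k^M$. There, by Lemma \ref{lem:elementary}(1), the artinian local ring $S_\p/J$ is regular, so it is a field.

The theorem now follows from Proposition \ref{prop:descent}.
\end{proof}

\section{On the construction of maximal covers}\label{s:max}

\subsection{The universal quasi-\'etale cover}

\begin{proposition}\label{prop:etale}
In Setup \ref{setup}, suppose that $\pi(R)$ is finite. Then $R^{\et}$ is admissible and $\pi(R^{\et})=1$. If $R$ is a splinter, so is $R^{\et}$.
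\end{proposition}

\begin{proof}
Put $(A,\mathfrak a)=R^{\et}$. Purity of the branch locus gives $\pi(A)=1$. A Frobenius splitting of $R$ pulls back to the \'etale locus and extends to $A$ by normality, so $A$ is $F$-pure.

Next, $A_\p$ is a splinter whenever $R_\p$ is. It suffices to split $A_\p\to C$, where $C$ is the normalization of $A_\p$ in a finite normal extension of $K$. The image $J$ of the evaluation $\Hom_{A_\p}(C,A_\p)\to A_\p$ at $1$ is an ideal stable under $\pi(R)$. The field trace generates $\Hom_{R_\p}(A_\p,R_\p)$, and $R_\p\to C$ splits, so $J$ contains an element of trace $1$. Such an element is not in the Jacobson radical. As $\pi(R)$ permutes the maximal ideals of $A_\p$ transitively, $J=A_\p$. By \S\ref{ss:splinters}, admissibility now only has to be checked at $\mathfrak a$.

Let $U$ be the punctured spectrum of $A$. Every Frobenius-stable submodule of finite length in $H^2_{\mathfrak a}(A)=H^1(U,\sO_U)$ is zero. Otherwise Frobenius, being injective on it, would have a nonzero fixed vector, and Artin--Schreier theory would give a nontrivial $\Z/p$-torsor over $U$.

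If $d\geq3$, then $H^2_{\mathfrak a}(A)$ has finite length because $A$ is normal and excellent. So it vanishes, and $A$ satisfies $\mathbf S_3$.

If $d=2$, the tight closure of zero in $H^2_{\mathfrak a}(A)$ has finite length because $U$ is regular. So it vanishes, $A$ is $F$-rational, and $\Cl A$ is a finite $p$-group. Let $S$ be a $(\Cl A)$-cover. By Lemma \ref{lem:covers} and the same argument, $S$ is $F$-rational. Its canonical module $\Hom_A(S,\omega_A)\cong(\omega_A\otimes_AS)^{\vee\vee}$ is free. Thus $S$ is strongly $F$-regular, and so is its direct summand $A$.
\end{proof}

\subsection{Finiteness of the torsion}
We compare $p$-torsion with prime-to-$p$ torsion through a Picard variety. The method goes back to Boutot \cite{Bou}; see also Koll\'ar's appendix to \cite{CRS}. In place of a resolution of $X$ we use Gabber's weak local uniformization, in the following form \cite[Exp.~VII, Th\'eor\`eme 1.1, and Exp.~II, \S3]{ILO}. If $X$ is a noetherian, integral, excellent scheme, there is a proper, surjective, generically finite $Y\to X$, with $Y$ integral, such that $Y$ is covered by open sets each having a dominant $X$-morphism to a regular integral $X$-scheme of finite type.

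Let $R$ be a germ and $D$ a divisor with $nD=\dv f$. For a dominant morphism $g\colon Y\to X$ with $Y$ normal, put $g^*D=\frac1n\dv_Yf$.

\begin{lemma}\label{lem:integral}
Let $Q\subset\Cl R$ be a divisible torsion subgroup. Let $g\colon Y\to X$ be dominant and of finite type, with $Y$ regular and integral. If the class of $D$ lies in $Q$, then $g^*D$ has integer coefficients.
\end{lemma}

\begin{proof}
Let $E\subset Y$ be a prime divisor whose generic point maps to $\p$. The coefficient of $E$ defines a homomorphism $\delta\colon Q\to\Q/\Z$. Since $Q$ is divisible, it is enough to show that $\delta$ is killed by a positive integer. This is clear if $\p\in X_\reg$. Otherwise, base change to $A=R_\p$.

Choose a closed point $y\in E$ at which $E$ is regular and which lies on no other component of $g^{-1}(X\smallsetminus X_\reg)$. Choose regular parameters $z_1,\dots,z_m$ at $y$ with $E=\{z_1=0\}$. Then $V=\sO_{Y,y}/(z_2,\dots,z_m)$ is a discrete valuation ring, say with valuation $v$, and its generic point maps to some $\q\in X_\reg$. By the dimension formula, $\dim A/\q=1$ and $\operatorname{Frac}V$ is finite over $\kappa(\q)$. Move $D$ in its class so that its support misses $\q$; then $f$ is a unit at $\q$. Near $y$, all coefficients of $\dv_Yf$ other than that of $E$ are divisible by $n$. Hence $\delta(D)=v(f)/n$ in $\Q/\Z$.

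By prime avoidance, $\q$ contains $\dim A-2$ elements that are part of a system of parameters and cut the singular locus of $A$ down to the closed point. Let $\mathfrak r\subset\q$ be a prime minimal over them. Then $\Spec A/\mathfrak r$ is a surface whose punctured spectrum lies in $X_\reg$. Let $Z$ be a resolution of its normalization \cite{Lip78}. The divisor $\frac1n\dv_Zf$ has integer coefficients away from the exceptional curves, and it has intersection number zero with each of them. So it becomes integral, hence Cartier, after multiplication by the nonzero determinant $\Delta$ of their intersection matrix. After a finite extension of valued fields, with ramification index $e$, the map $\Spec V\to\Spec A$ lifts to $Z$. Therefore $e\Delta\,v(f)/n\in\Z$. Neither $e$ nor $\Delta$ depends on $D$.
\end{proof}

\begin{theorem}\label{thm:finite}
If $R$ is an $F$-pure germ with $\pi(R)=1$, then $(\Cl R)_\tor$ is a finite $p$-group generated by $d$ elements.
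\end{theorem}

\begin{proof}
The torsion subgroup is a $p$-group, and $|(\Cl R)[p]|\leq p^d$ by Lemma \ref{lem:summand}. If it is infinite, it therefore contains a subgroup $Q\cong\Q_p/\Z_p$. We derive a contradiction.

Let $g\colon Y\to X$ be given by Gabber's theorem. After replacing $Y$ by a scheme dominating it, we may assume that $Y$ is normal, that $K(Y)/K$ is normal, and that $\Sigma=\Aut(K(Y)/K)$ acts on $Y$. By Lemma \ref{lem:integral}, $g^*D$ is Cartier whenever the class of $D$ lies in $Q$. This gives a homomorphism $Q\to\Pic(Y)^\Sigma$. Let $U\subset X_\reg$ be a big open over which $g$ is finite and flat. Composing with the norm $\operatorname{Nm}\colon\Pic Y\to\Pic U=\Cl R$ gives multiplication by $\deg g$. So the image of $Q$ in $\Pic Y$ is nonzero.

Put $Y_n=Y\otimes_RR/\m^n$, a proper $k$-scheme. By the theorem on formal functions, a line bundle that is trivial on every $Y_n$ is trivial. So $Q$ has nonzero image in some $\Pic Y_n$. This image is divisible and the N\'eron--Severi group is finitely generated, so it lies in $\Pic^0Y_n$. Its Zariski closure $B$ is a smooth commutative algebraic group, fixed pointwise by $\Sigma$. Unipotent groups in characteristic $p$ have finite exponent, so the neutral component of $B$ is not unipotent. Hence $B$ has points of order $\ell$ for every prime $\ell\neq p$.

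Take $\ell\nmid p\deg g$. The Kummer sequence and proper base change give
\[
\Pic(Y_n)[\ell]=H^1(Y_n,\mu_\ell)=H^1(Y,\mu_\ell)=\Pic(Y)[\ell].
\]
So there is $\mathcal L\in\Pic(Y)^\Sigma$ of order $\ell$. The associated connected \'etale cover of the normal scheme $Y$ stays connected over $g^{-1}U$. The ring of functions on $g^{-1}U$ is a germ, so its units are $\ell$-th powers. Hence $\mathcal L$ has order $\ell$ on $g^{-1}U$. There, $\Sigma$-invariance gives $g^*\operatorname{Nm}\mathcal L\cong\mathcal L^{\deg g}$. Thus $\operatorname{Nm}\mathcal L\in\Cl R$ has order $\ell$, contradicting $\pi(R)=1$.
\end{proof}

\begin{lemma}\label{lem:rank}
If a germ $R$ is a splinter, then $|(\Cl R)[p]|\leq p^{d-1}$.
\end{lemma}

\begin{proof}
Otherwise $\Gamma=(\Cl R)[p]$ has order $p^d$. A $\Gamma$-cover $S$ is then a normal domain of rank $p^d$ with $S^p\subset R$, so $S=R^{1/p}$. Since $\Hom_R(R^{1/p},R)$ is free over $R^{1/p}$, we get $(p-1)K_X\sim0$. So $R$ is strongly $F$-regular by \S\ref{ss:splinters}. But $s(R)=s(S)=p^ds(R)$ forces $s(R)=0$.
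\end{proof}

\subsection{Proof of the Main Theorem}\label{ss:main}
Suppose that $R\subset T$ is a maximal cover. Since $\pi(T)=1$, every connected Galois \'etale cover of $X_\reg$ becomes trivial over $T$, so its function field embeds in that of $T$. Hence $\pi(R)$ is finite and $R^{\et}$ embeds in $T$ over $R$.

Conversely, let $\pi(R)$ be finite and put $R_0=R^{\et}$. By Proposition \ref{prop:etale} and Theorem \ref{thm:finite}, $R_0$ is admissible and $\Gamma=(\Cl R_0)_\tor$ is a finite $p$-group with $r\leq d$ generators. If $R$ is a splinter, then $r\leq d-1$ by Lemma \ref{lem:rank}.

If $d=2$, put $t=1$ and $\Gamma_1=\Gamma$. If $d\geq3$, put $t=\lceil r/(d-2)\rceil$ and write $\Gamma=\Gamma_1\oplus\dots\oplus\Gamma_t$, with each $\Gamma_i$ generated by $d-2$ elements. In either case (3) holds. Applying Theorem \ref{thm:bertini} $t$ times, we obtain admissible germs $R_i$ such that $R_i$ is a $\Gamma_i$-cover of $R_{i-1}$ and
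\[
\Cl R_i=(\Cl R_0)/(\Gamma_1\oplus\dots\oplus\Gamma_i).
\]
This gives (1) and (2). The germ $R^\star=R_t$ is $F$-pure, with $\pi(R^\star)=1$ and torsion-free class group. By Corollary \ref{cor:criterion} it is a maximal cover.

Let $R$ be a splinter. Then so are all $R_i$, by Proposition \ref{prop:etale} and Lemma \ref{lem:covers}, and Corollary \ref{cor:criterion} applies to finite flat $R^\star$-group schemes. If $T$ is any maximal cover, then $R_0\subset T$ splits and $\Gamma$ dies in $\Cl T$. Lemma \ref{lem:summand} gives $\rk_{R_0}T\geq|\Gamma|$, so $\rk_RT\geq N(R)$. This proves (4). Finally, (5) follows from Lemma \ref{lem:covers} and the formula $s(R^{\et})=|\pi(R)|\,s(R)$ of \cite[Theorem B]{CRST}. \qed

\begin{remark}
Taking all $\Gamma_i$ cyclic gives a chain of the same degree with $t\leq d$. By the last assertion of Theorem \ref{thm:bertini}, we may then take $R^\star$ regular over $X_\reg$. So an isolated singularity as in the Main Theorem has a maximal cover with at worst an isolated singularity.
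\end{remark}

\begin{corollary}\label{cor:klt}
Let $R$ be the henselization of a KLT threefold over $k$ at a closed point, with $p>5$. If $R$ is $F$-pure, it has an $F$-pure maximal cover of degree $N(R)$ that is a chain of at most four linearly reductive quasitorsors.
\end{corollary}

\begin{proof}
The local rings of the punctured spectrum are KLT of dimension $\leq2$, hence strongly $F$-regular \cite{ST}. The group $\pi(R)$ is finite of order prime to $p$ by \cite[Theorem A]{CRS}.
\end{proof}

\subsection{Remaining questions}
The hypothesis on the punctured spectrum was used only to show that $R^{\et}$ is admissible. We have not been able to remove it.

\begin{question}
Does every $F$-pure germ with finite $\pi(R)$ have a maximal cover?
\end{question}

We also do not decide whether $\pi(R)$ is finite for every splinter. Finally, for strongly $F$-regular germs the next section shows that two inseparable steps can be necessary, but it leaves open whether the \'etale step can always be merged with one of them.

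\section{A germ that needs two steps}\label{s:example}

Let $d\geq3$, and let $e_1,\dots,e_{d-1}$ be the standard basis of $\Gamma=(\Z/p)^{d-1}$. Grade $B=k[[x,y,z_1,\dots,z_{d-1}]]$ by $\Gamma$, with $\deg z_i=e_i$ and $\deg x=-\deg y=\sum e_i$. Put
\[
S=B/(xy-z_1^p-\dots-z_{d-1}^p),
\]
and let $R=S_0$ be its part of degree zero. The substitution $x=v^p$, $y=w^p$, $\sum z_i=vw$ identifies $S$ with the degree zero part of $P=k[[v,w,z_2,\dots,z_{d-1}]]$ for the $\Z/p$-grading with $\deg v=-\deg w=1$ and $\deg z_i=0$.

\begin{lemma}\label{lem:example}
The ring $R$ is a strongly $F$-regular germ with $\pi(R)=1$, $s(R)=p^{-d}$ and $\Cl R=\Gamma$, and $S$ is a $\Gamma$-cover of $R$. Every $R$-linear map $\varphi\colon R^{1/p}\to R$ sends $\m^{1/p}$ into $\m$.
\end{lemma}

\begin{proof}
The action of $D(\Gamma)$ on $\Spec S$ is free wherever the degrees of the nonvanishing variables generate $\Gamma$. This fails only where two of the $z_i$ vanish, or where $x$, $y$ and one $z_i$ vanish. These loci have codimension $\geq2$. So the $S_\gamma$ are divisorial and $\gamma\mapsto[S_\gamma]$ is a homomorphism. It is injective, since a generator of a free $S_\gamma$ would be a unit in codimension one, hence a unit of $S$. Thus $S$ is a $\Gamma$-cover of $R$. In the same way $P$ is a $\Z/p$-cover of $S$. As a direct summand of $P$, the ring $R$ is strongly $F$-regular. Lemma \ref{lem:covers} gives $\pi(R)=1$, $s(R)=p^{-d}$ and $\Cl S=\Z/p$.

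Let $\q=(x,y,\sum z_i)\subset S$ and $\p=\q\cap R$. The divisorial ideal $(x,\sum z_i)$ is not principal at $\q$, so $\Cl S\to\Cl S_\q$ is injective. On the other hand, $R_\p$ is regular. Indeed, the $z_i$ are units at $\q$ because $d\geq3$. The quotient of $R_\p$ by the two elements $x/\prod z_i$ and $y\prod z_i$ is then the fraction field of $k[[z_1^p,\dots,z_{d-1}^p]]/(\sum z_i^p)$. Hence $\Cl R\to\Cl S$ is zero, and $\Cl R=\Gamma$.

The composite projection $\Phi\colon P\to S\to R$ generates $\Hom_R(P,R)$, fixes $R$, and sends $\m_P$ into $\m$. By duality, $\varphi\circ\Phi^{1/p}=\Phi\circ\varphi'$ for some $P$-linear $\varphi'\colon P^{1/p}\to P$. Every nonconstant monomial of degree zero is divisible by $x$, by $y$, or by some $z_i^p$. So $\m^{1/p}\subset\m_PP^{1/p}$, and therefore $\varphi(\m^{1/p})\subset\Phi(\m_P)\subset\m$.
\end{proof}

Thus $R\subset S\subset P$ is a maximal cover of the kind constructed in \cite{CR,Via}, of degree $p^d=1/s(R)$. The Main Theorem gives another one, of degree $N(R)=p^{d-1}$. The next lemma shows that the extra class on $S$ cannot be removed by changing units.

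\begin{lemma}\label{lem:persist}
Every $\Gamma$-cover $T$ of $R$ has $(\Cl T)[p]\neq0$.
\end{lemma}

\begin{proof}
Identify $T$ with $S$ as a graded $R$-module. The two multiplications $S_\gamma\otimes S_\delta\to S_{\gamma+\delta}$ differ by a unit of $R$. So the maximal ideals of $T$ and $S$ have the same square. Hence $T$ has embedding dimension $d+1$, and there is a graded surjection $B\to T$ whose kernel contains
\[
g=xy-\sum_iu_iz_i^p
\]
for some units $u_i\in B$ of degree zero.

Put $\xi=\partial g/\partial y$ and $\eta=\partial g/\partial x$. They are homogeneous and congruent to $x$ and $y$ modulo $(z_1^p,\dots,z_{d-1}^p)$. So $B=k[[\xi,\eta,z_1,\dots,z_{d-1}]]$. In these coordinates $\partial/\partial\xi$ and $\partial/\partial\eta$ are $B$-linear combinations of $\partial/\partial x$ and $\partial/\partial y$, so they send $g$ into $(\xi,\eta)$. Also $g\equiv\xi\eta$ modulo $(z_1,\dots,z_{d-1})$. Therefore
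\[
g=h(z)+a\xi^2+(1+b)\xi\eta+c\eta^2,\qquad h,a,b,c\in(z_1,\dots,z_{d-1}).
\]
By Hensel's lemma, $g-h$ factors as $\xi'\eta'$, where $\xi',\eta',z_1,\dots,z_{d-1}$ are again coordinates. The series $h(z)$ has degree zero, so it is a series in the $z_i^p$. We conclude that $g=\xi'\eta'-\zeta^p$ for some nonunit $\zeta\in k[[z_1,\dots,z_{d-1}]]$.

If $\zeta=0$, the domain $T$ would be a quotient of $B/(\xi')$ or of $B/(\eta')$, contradicting its embedding dimension. So $\zeta\neq0$, the hypersurface $B/(g)$ is normal, and $T=B/(g)$. At each height one prime of $T$ containing $\xi'$, the element $\eta'$ is a unit. Thus $\dv\xi'=pD$ for an effective divisor $D\neq0$. It is not principal, because $\xi'$ is not in the square of the maximal ideal.
\end{proof}

\begin{theorem}\label{thm:example}
No $F$-pure maximal cover of $R$ is a quasitorsor under a finite $k$-group scheme.
\end{theorem}

\begin{proof}
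Let $T$ be an $F$-pure maximal cover that is a $G$-quasitorsor. We show that $T$ is a $\Gamma$-cover, which contradicts Lemma \ref{lem:persist}. The group $G$ is connected because $\pi(R)=1$ and $T$ is a domain. The map $R\to T$ splits, so Proposition \ref{prop:tame} applies. We first note:
\begin{equation}\label{eq:star}
\text{if $a\in T$ and $a^p\in\m T$, then $\lambda(a)\in\m$ for all $\lambda\in\Hom_R(T,R)$.}
\end{equation}
Indeed, write $a^p=\sum f_jb_j$ with $f_j\in\m$ and $b_j\in T$, and let $\psi\colon T^{1/p}\to T$ be a splitting. Then $\lambda(a)=\sum_j\lambda\psi(b_j^{1/p}f_j^{1/p})$, and each term lies in $\m$ by Lemma \ref{lem:example}.

Let $W\subset\sO(G)$ be the subalgebra of $p$-th powers. It is a subrepresentation of $\sO(G)$, and it is a quotient of the Frobenius twist of $\sO(G)$. So $T'=M_W$ is a subalgebra of $T$ containing $T^p$. By Proposition \ref{prop:tame}, it is a direct summand both of $T$ and of the reflexive Frobenius pullback $(F^*T)^{\vee\vee}$. The latter is free, because $T$ is a sum of divisorial modules and $p\Cl R=0$. Thus $T'$ is a free summand of $T$. If $T'\neq R$, the artinian local algebra $T'/\m T'$ has a nonzero element of square zero, and a lift of it violates \eqref{eq:star}. So $T^p\subset R$.

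Now \eqref{eq:star} shows that every $R$-linear map $T\to R$ sends the maximal ideal of $T$ into $\m$. In particular $T$ has no free summand of rank two. The trace $\Tr_{T/R}$ of \cite[\S3]{CR} generates $\Hom_R(T,R)$ by \cite[Corollary 3.13]{CR}, so it is surjective, and therefore $\Tr_{T/R}(1)\neq0$. This value is the integral of $G$ evaluated at $1$. By Maschke's theorem $G$ is linearly reductive, so $G=D(\Lambda)$ for a finite abelian $p$-group $\Lambda$.

Thus $T=\bigoplus_{\chi\in\Lambda}T_\chi$ with $T_\chi$ divisorial. The homomorphism $\chi\mapsto[T_\chi]$ is injective, since only $T_0$ can be free. So $T$ is a $\Lambda$-cover for a subgroup $\Lambda\subset\Gamma$. As $\Cl T$ is torsion-free, Lemma \ref{lem:covers} gives $\Lambda=\Gamma$.
\end{proof}

\end{document}
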